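\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={160mm,229mm},centering]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\fm{\mathfrak m}
\newcommand\sE{\mathsf E}
\newcommand\Free{\mathsf F_\infty}
\newcommand\To{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\id}{id}
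\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Autoequivalences of Grassmannian flops]{Window shifts, free groups and the autoequivalences of Grassmannian flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Segal showed that the window shifts of a Grassmannian flop are spherical twists. We prove that these twists generate a free group. We also prove a converse: together with line bundles and shifts, they account for every Fourier--Mukai autoequivalence over the base of the flop, outside a locus of codimension at least twelve in the base. This locus is empty whenever the fibres of the flopping contraction are projective spaces, and then we obtain the whole group. As an application we find, up to finite index, the autoequivalence group of $\Sym^{g-1}C$ for a general curve $C$ of genus $g\geq5$.
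\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Bondal and Orlov \cite{BO}, many flops have been shown to induce derived equivalences. A single flop usually induces infinitely many of them, and one would like a complete list, together with the relations among its members. For flops of a curve in a 3-fold there is now a detailed theory \cite{HiW,KS,Shi}. In higher dimensions the emphasis has been on constructing equivalences rather than on classifying them.

Grassmannian flops are a natural place to attempt a classification. Take vector spaces $V$ and $W$ of dimension $d$, and for $0<r<d$ let $Y\subset\Hom(W,V)$ be the variety of maps of rank at most $r$. It has a small resolution $X_+$, the total space of $\Hom(W,S)$ over $\Gr(r,V)$, where $S$ is the tautological subbundle. Transposing the maps gives a second resolution $X_-$. Donovan and Segal \cite{DS} used windows to construct equivalences $\psi_k:D^b(X_+)\to D^b(X_-)$ for $k\in\Z$, and studied the \emph{window shifts} $\omega_{k,l}=\psi_k^{-1}\psi_l$. Their main theorem is an isomorphism
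$$\omega_{0,1}\cong T_F,$$
where $T_F$ is the twist around a spherical functor $F$ defined by a flag correspondence.

We strengthen this to a statement about the group $\Aut_Y D^b(X_+)$ of all autoequivalences whose Fourier--Mukai kernel is supported on $X_+\times_YX_+$.

\begin{keythm}[Corollary \ref{cor.local}]\label{key.local}
Let $0<r<d$.
\begin{enumerate}
\item The functors $T_F$, $\otimes\,\cO(1)$ and $[1]$ generate a group $\Gamma\cong(\Z*\Z)\times\Z$. In particular the window shifts $\omega_{k,k+1}$, for $k\in\Z$, freely generate a free group.
\item Every element of $\Aut_YD^b(X_+)$ agrees with a unique element of $\Gamma$ over the locus of maps of rank at least $r-1$.
\item If $r=1$ or $r=d-1$ then $\Aut_YD^b(X_+)=\Gamma$, and every equivalence $D^b(X_+)\to D^b(X_-)$ with kernel supported on $X_+\times_YX_-$ is $\psi_0\gamma$ for a unique $\gamma\in\Gamma$.
\end{enumerate}
\end{keythm}

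The proof is local on $Y$, so it applies to global flops too. Replace $\Hom(W,V)$ by a smooth variety carrying a transverse map of rank $d$ vector bundles. The spaces $Y$ and $X_\pm$ still make sense, and each connected component of the singular locus of $Y$ has its own sequence of twists. Let $Y^\circ\subset Y$ be the open set over which the fibres of $X_+\to Y$ are projective spaces, and write $\Free$ for the free group on generators indexed by $\Z$.

\begin{keythm}[Theorem \ref{thm.main}]\label{key.global}
Suppose $Y$ is connected and its singular locus has $q$ connected components. The twists generate a group $\Free^{\,q}$. Every element of $\Aut_YD^b(X_+)$ agrees over $Y^\circ$ with a unique product of an element of this group, a line bundle and a shift. If $Y^\circ=Y$ then
$$\Aut_YD^b(X_+)\cong\big(\Free^{\,q}\rtimes\Pic X_+\big)\times\Z .$$
\end{keythm}

The equality $Y^\circ=Y$ holds whenever $\dim X_+\leq11$. It also holds in every dimension when $r=d-1$, so that $Y$ is a determinantal hypersurface. An example is the theta divisor of a general curve $C$ of genus $g\geq5$, resolved by $\Sym^{g-1}C$. There the group above has finite index in the full autoequivalence group (Corollary \ref{cor.theta}).

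We expect that $\Aut_YD^b(X_+)=\Gamma$ in Theorem \ref{key.local} for every $r$, but we have not proved this. For $2\leq r\leq d-2$ we cannot exclude a non-trivial autoequivalence that is the identity over $Y^\circ$. The first open case is $(d,r)=(4,2)$, in dimension $12$.
\medskip

In the physical picture of \cite{DS}, window shifts are monodromies on the stringy K\"ahler moduli space. For these flops that space is a sphere with three punctures, with fundamental group $\Z*\Z$. Theorem \ref{key.local} says that this group always acts faithfully, and that for $r=1$ or $r=d-1$ every symmetry over $Y$ is a monodromy up to shift.

The theorem of Donovan and Segal has been extended in several other directions. Window shifts are spherical twists for balanced wall crossings \cite{HLSh} and for quasi-symmetric representations \cite{HLSa,SV}. Flop--flop formulas were proved for standard flops in \cite{ADM} and for projectivizations in \cite{JL}. Most recently, Jiang and Zong \cite{JZ} proved sphericality and flop--flop formulas for derived Grassmannians over arbitrary bases, with applications to linear series. These papers construct autoequivalences and compare them with one another. Our concern is to bound the group from above and to rule out further relations.

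The closest classification results are three-dimensional. Keating and Smith \cite{KS} classified spherical objects for the Atiyah flop, and Shimpi \cite{Shi} classified tilting complexes for all single-curve 3-fold flops. We do not claim the case $d=2$ of Theorem \ref{key.local} as new. Freeness criteria for twists around spherical objects were given by Keating \cite{Kea} and Kim \cite{Kim}. We follow Ishii and Uehara \cite{IU}, and later \cite{HaW,Shi}, in simplifying an object by repeated twists. They measure an object by its cohomology, whereas we use the weights of an $\SL_2$-action. The principle that rigid objects inherit gradings and group actions is well known; see \cite{KMV,Pol}.
\medskip

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{section.examples} explains the method on the 3-fold flop and indicates how it extends.
\item Section \ref{section.proofs} contains the precise statements and their proofs.
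\item Appendix \ref{appendix} proves two technical lemmas, one on modules over a sheaf of exterior algebras and one on equivariant structures.
\end{itemize}

\section{Examples and heuristics}\label{section.examples}

\begin{notn}
We work over $\C$, and functors between derived categories are derived. We write $\Hom^*$ for the graded space of morphisms of all degrees, and $L$ for the functor $\otimes\,\cO(1)$. Weights of $\SL_2$ are normalized so that the standard representation has weights $\pm1$.
\end{notn}

Nothing in this section is used in the proofs.

\subsection{The standard 3-fold flop}

Let $d=2$ and $r=1$, so that $p:X_+\to\PP^1$ is the total space of $W^\vee\otimes\cO(-1)$ and $T_F$ is the twist around $\cO_{\PP^1}$. The group $\SL(W)$ acts along the fibres of $p$. If $\cE$ is an equivariant object supported on the zero section, then $p_*\cE$ splits into weight spaces $E_j\in D^b(\PP^1)$. Call the largest weight $m$ that occurs the \emph{height} of $\cE$.

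The sheaf $\cO_{\PP^1}(1)$ has height zero. Since $\Hom^*(\cO_{\PP^1},\cO_{\PP^1}(1))=V^\vee\oplus W^\vee[-1]$, we find
$$p_*T_F\big(\cO_{\PP^1}(1)\big)=\cO(-1)[1]\ \oplus\ W^\vee\otimes\cO .$$
The height has risen to one, and the top weight space $E_1=\cO$ records which twist was applied. This pattern persists for longer words, and it is the reason that the twists generate a free group.

The process can be reversed. The weight $2m+1$ part of $\Hom^*(\cE,\cE)$ is a shift of $\Hom^*(E_{-m},E_m(-1))$, and the Weyl group gives $E_{-m}\cong E_m$. So if $\cE$ is spherical then
$$\Hom^*_{\PP^1}\big(E_m,E_m(-1)\big)=0 .$$
This forces $E_m$ to be a sum of shifts of a single line bundle $\cO(k)$. If $m\geq1$, the vanishing of the next weight space of $\Hom^*(\cE,\cE)$ shows that the twist around $\cO_{\PP^1}(k)$, or its inverse, makes $E_m$ smaller.

\subsection{Higher dimensions}

For $r=1$ and any $d$, Koszul duality identifies objects supported on the zero section with modules over a sheaf of exterior algebras on $\PP^{d-1}$. The argument above survives once we choose a subgroup $\SL_2\subset\SL(W)$.

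For $r=d-1>1$ the geometry is quite different: the singularities of $Y$ are not isolated, and the source of $F$ is the derived category of a non-compact variety. However, the \emph{derived} fibre of $X_+\to\Hom(W,V)$ over the origin is $\PP^{d-1}$ equipped with the same sheaf of algebras, graded differently. On that fibre the window shifts become shifted twists around spherical objects, so one calculation treats both cases.

For other $r$, the flop is a family of standard flops near each map of rank $r-1$. This attaches a word in the twists to every autoequivalence. The corresponding calculation at the origin would take place on a Grassmannian, where the vanishing condition no longer singles out one twist.

\section{Proofs}\label{section.proofs}

\subsection{Grassmannian flops and their twists}

Let $B$ be a smooth quasi-projective variety and $\phi:W\to V$ a map of rank $d$ vector bundles on $B$. We assume that $\phi$ is \emph{transverse}: at each point $b$ the derivative $T_bB\to\Hom(\ker\phi_b,\coker\phi_b)$ is surjective. Put
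$$Y_i=\{b:\rk\phi_b\leq i\},\qquad X^{(i)}=\{(b,S):\im\phi_b\subset S\subset V_b,\ \dim S=i\}.$$
Fix $0<r<d$ and write $Y=Y_r$ and $X=X_+=X^{(r)}$, with projection $f:X\to Y$ and line bundle $\cO(1)=\det S^\vee$. We assume that $Y$ is non-empty and connected. The variety $Z$ of flags $\im\phi_b\subset H\subset S$, with $\dim H=r-1$ and $\dim S=r$, gives a correspondence
$$X^{(r-1)}\xleftarrow{\ \pi\ }Z\xrightarrow{\ j\ }X .$$
As in \cite{DS}, set $F=j_*\pi^*$ and $T_F=\Cone(F\pi_*j^!\to\id)$.

The \emph{local model of type $(d,r)$} is the case where $V$ and $W$ are vector spaces, $B=\Hom(W,V)$ and $\phi$ is tautological. We then write $Y=\Spec R$. In \cite{DS} the space $W$ is identified with $V$; we keep them apart because we need the action of $\SL(W)$.

\begin{thm}[Donovan--Segal]\label{thm.DS}
On the local model of type $(d,r)$:
\begin{enumerate}
\item The bundle $\cT=\bigoplus_\delta\cT_\delta$ is tilting, where $\cT_\delta=\mathbb S^\delta S^\vee$ and $\delta$ runs over Young diagrams with at most $r$ rows and at most $d-r$ columns.
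\item $L^kT_FL^{-k}\cong\omega_{k,k+1}$. In particular $T_F$ is an equivalence.
\item If $r=d-1$ and $h:X\to B$ is the projection, then $\Cone(h^*h_*\to\id)\cong L^{-1}T_FL[2]$.
\end{enumerate}
\end{thm}

These are Proposition 3.6 (with its proof), Theorem 3.12 and Theorem 3.13 of \cite{DS}, combined with the relation $\omega_{k,k+1}=L^k\omega_{0,1}L^{-k}$. For (3), their Theorem 3.13 is applied to the correspondence between $X^{(d-1)}$ and $X^{(d)}=B$. We write $\Lambda=\End(\cT)$.

Return to a general $\phi$, and let $y\in Y$ be a point where $\phi$ has corank $n$. On an affine neighbourhood $B'$ of $y$, row and column operations give $\phi=\id_{d-n}\oplus\,\phi'$, where $\phi'$ is a smooth map from $B'$ to the space of $n\times n$ matrices and $\phi'(y)=0$. Over $B'$, the spaces $Y$, $X$, $X^{(r-1)}$, $Z$ and the bundle $\cO(1)$ are pulled back from the local model of type $(n,r-d+n)$. We call $Y'=Y\cap B'$ a \emph{chart} centred at $y$. The pull-back of $\cT$ is a tilting bundle over $Y'$, which we also call $\cT$. If $y\notin Y_{r-1}$ this means $\cT=\cO$.

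The charts reduce the following facts to standard ones about generic matrices. Each $Y_i$ is normal of codimension $(d-i)^2$ in $B$, or empty. The variety $X$ is smooth, $f$ is an isomorphism away from the singular locus $Y_{r-1}$, and $f^{-1}(Y_{r-1})$ has codimension $d-r+1\geq2$. The fibre over $y$ is $\Gr(r-d+n,n)$, so
$$Y^\circ=Y\ \text{ if }r=d-1,\qquad Y^\circ=Y\setminus Y_{r-2}\ \text{ otherwise.}$$
In the second case $Y\setminus Y^\circ$ is empty or has codimension $4(d-r)+4\geq12$ in $Y$.

\begin{defn}
$\Aut_YD^b(X)$ is the group of isomorphism classes of kernels in $D^b(X\times X)$ that are set-theoretically supported on $X\times_YX$ and induce autoequivalences.
\end{defn}

The group law is convolution, and inverses are given by adjoint kernels. Elements can be restricted to open subsets of $Y$. We let $\Aut^0$ be the normal subgroup of elements that are trivial over $Y\setminus Y_{r-1}$.

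\begin{lem}\label{lem.recognition}
Let $Y'$ be a chart, $X'=f^{-1}(Y')$ and $\Phi\in\Aut_{Y'}D^b(X')$. Then $\Phi$ is $\cO(Y')$-linear. If $\Phi(\cT_\delta)\cong\cT_\delta$ for all $\delta$, then $\Phi$ is trivial.
\end{lem}

\begin{proof}
Let $\cK$ be the kernel. For $a\in\cO(Y')$ the function $a\otimes1-1\otimes a$ vanishes on the support of $\cK$, so it acts nilpotently on $\cK$. The ring $\End(\cK)\cong\End(\cO_\Delta)=\cO(Y')$ is reduced, so it acts by zero. This proves linearity.

Put $\Lambda'=\End_{X'}(\cT)$ and $M=\Hom_{X'}(\cO,\cT)$. Since $f$ is small, $\Lambda'=\End_{\cO(Y')}(M)$. Choose isomorphisms $\Phi(\cT_\delta)\cong\cT_\delta$. As $\cO$ is one of the $\cT_\delta$, the functor $\Phi$ induces linear automorphisms $\sigma$ of $\Lambda'$ and $u$ of $M$ with $u(\lambda x)=\sigma(\lambda)u(x)$. Hence $u\in\Lambda'$ and $\sigma$ is conjugation by $u$. Under the tilting equivalence for $X'\times X'$, the kernel $\cK$ corresponds to the bimodule $\RHom(\cT,\Phi\cT)$. This is $\Lambda'$ twisted by the inner automorphism $\sigma$, so $\cK\cong\cO_\Delta$.
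\end{proof}

Let $\Sigma_1,\dots,\Sigma_q$ be the connected components of $Y_{r-1}$, and let $F_i$ be the restriction of $F$ to the part of $X^{(r-1)}$ over $\Sigma_i$. Define
$$T_{i,k}=L^k\,T_{F_i}\,L^{-k}.$$
Invertibility of a kernel can be tested in charts, so these lie in $\Aut^0$ by Theorem \ref{thm.DS}(2) and flat base change (see also \cite{JZ}). Let $\Tw$ be the subgroup they generate.

\subsection{The main theorem}

\begin{thm}\label{thm.main}
We have $\Tw\cong\Free^{\,q}$, where the $i$th factor is freely generated by the $T_{i,k}$ for $k\in\Z$. Every $\Phi\in\Aut_YD^b(X)$ can be written uniquely as
$$\Phi=\Phi_0\circ u\circ(\otimes\cL)[s],$$
with $\Phi_0$ trivial over $Y^\circ$, $u\in\Tw$, $\cL\in\Pic X$ and $s\in\Z$. If $Y^\circ=Y$ then
$$\Aut_YD^b(X)=(\Tw\rtimes\Pic X)\times\Z .$$
\end{thm}

Regard $\Gamma=(\Z*\Z)\times\Z$ as an abstract group, acting through $T_F$, $L$ and $[1]$. Its elements are uniquely of the form $uL^k[s]$, where $u$ lies in the free group $\Free$ on the symbols $L^lT_FL^{-l}$. The theorem follows from two local statements, which are proved in Section \ref{section.local}.

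\begin{prop}\label{prop.unique}
If $\gamma\in\Gamma$ acts trivially over a neighbourhood of some point of $Y_{r-1}$, then $\gamma=1$.
\end{prop}

\begin{prop}\label{prop.exist}
Let $\Phi\in\Aut_YD^b(X)$ and $y\in Y_{r-1}\cap Y^\circ$. Then $\Phi$ agrees with an element of $\Gamma$ over a neighbourhood of $y$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Over $Y\setminus Y_{r-1}$ we have $\Phi(\cO)^\vee\otimes\Phi(\cO)\cong\cO$, so $\Phi(\cO)$ is a shifted line bundle there. By Lemma \ref{lem.recognition} the kernel of $\Phi$ is locally a shift of $\cO_\Delta$ over this set, so it is a shifted line bundle on the diagonal. Line bundles extend uniquely across $f^{-1}(Y_{r-1})$. Therefore
$$\Aut_YD^b(X)=(\Aut^0\rtimes\Pic X)\times\Z .$$
For the same reason:
\begin{itemize}
\item[$(*)$] if an element of $\Aut^0$ is trivial near each point of an open set containing $Y\setminus Y_{r-1}$, then it is trivial over that open set.
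\end{itemize}

Let $\Phi\in\Aut^0$ and $y\in Y_{r-1}\cap Y^\circ$. By the two propositions, $\Phi$ agrees near $y$ with a unique element $u_yL^k[s]$ of $\Gamma$. Both $\Phi$ and $u_y$ are trivial away from $Y_{r-1}$. So $s=0$, and $\cO(k)$ is trivial near $f^{-1}(y)$, which forces $k=0$.

By uniqueness, $u_y$ is locally constant in $y$. Each $\Sigma_i$ is normal and connected, hence irreducible, and it meets $Y^\circ$. So $u_y$ is constant on $\Sigma_i\cap Y^\circ$, and we obtain a homomorphism
$$\Aut^0\To\Free^{\,q}$$
sending $T_{i,k}$ to the $k$th generator of the $i$th factor. By $(*)$, its kernel consists of the elements that are trivial over $Y^\circ$. Also by $(*)$, the twists $T_{i,k}$ and $T_{i',k'}$ commute for $i\neq i'$, because near any point one of them is trivial. Hence $\Tw$ maps isomorphically onto $\Free^{\,q}$, and all the claims follow.
\end{proof}

\begin{cor}\label{cor.local}
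Theorem \ref{key.local} holds.
\end{cor}

\begin{proof}
For the local model, $q=1$ and $\Pic X$ is freely generated by $\cO(1)$. The set $Y^\circ$ contains the maps of rank at least $r-1$, and equals $Y$ if $r=1$ or $r=d-1$. So the statements about autoequivalences follow from Theorem \ref{thm.main} and Proposition \ref{prop.unique}. Finally, $\psi_0$ identifies two tilting bundles with the same endomorphism $R$-algebra, so it has a kernel supported on $X_+\times_YX_-$. Composing with $\psi_0^{-1}$ gives the last claim.
\end{proof}

\begin{cor}\label{cor.theta}
Let $C$ be a general curve of genus $g\geq5$ and $X=\Sym^{g-1}C$. Then $(\Free\rtimes\Pic X)\times\Z$ is a normal subgroup of finite index in $\Aut D^b(X)$.
\end{cor}

\begin{proof}
On $B=\Pic^{g-1}C$, the cohomology of a Poincar\'e bundle is computed by a map of vector bundles of equal rank $d$. Let $\phi$ be its transpose and let $r=d-1$. Then $Y$ is the theta divisor and $X_+=X$. Transversality is dual to injectivity of the Petri maps, which holds for general $C$. The locus $Y_{r-1}=W^1_{g-1}$ is non-empty and connected because $g-4\geq1$. For these facts see \cite[Chapters IV and V]{ACGH}. So Theorem \ref{thm.main} identifies the stated group with $\Aut_YD^b(X)$.

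The rest is standard; compare \cite{Tod}. Every autoequivalence $\Phi$ has a unique kernel, and induces an automorphism of the canonical ring \cite[Theorem 5.14, Proposition 6.1]{Huy}. Since $\omega_X=f^*\omega_Y$ with $\omega_Y$ ample, this gives an automorphism $\bar\Phi$ of $Y$. A pluricanonical form vanishing at $x$ acts by zero on $\cO_x$, so its image acts by zero on $\Phi(\cO_x)$. Hence $\Phi(\cO_x)$ is supported over $\bar\Phi(f(x))$. Thus $\Aut_YD^b(X)$ is the kernel of $\Phi\mapsto\bar\Phi$, and $\Aut Y$ is finite because $Y$ is of general type.
\end{proof}

\subsection{Heights}\label{section.heights}

Fix $n\geq2$ and a sign $e=\pm1$. Let $W=W'\oplus U$ be an $n$-dimensional vector space with $\dim U=2$, and put $G=\SL(U)$. On $\PP=\PP^{n-1}$, with the trivial $G$-action, consider the sheaves of dg algebras
$$\cA=\textstyle\bigwedge^\bullet\big(W\otimes\cO(-1)\big),\qquad \cA'=\bigwedge^\bullet\big(W'\otimes\cO(-1)\big),$$
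with generators in cohomological degree $e$ and zero differential. Thus $\cA'=\cA/I$, where $I$ is generated by $U\otimes\cO(-1)$. By a \emph{perfect} module over either algebra we mean an object of the thick subcategory generated by its twists by the $\cO(k)$. Put
$$c=n-1+en,\qquad\text{so that }c=2n-1\text{ or }c=-1.$$
In both cases $c\neq0$ and $|1-c|\geq2$.

From the cohomology of line bundles on $\PP$ we have
\begin{equation}\label{eqn.cohomology}
\begin{gathered}
H^*(\cA)=\C\oplus\C[-c],\qquad H^*(\cA(1))=H^0(\cO(1))\oplus W[-e],\\
H^*(\cA')=\C,\qquad H^*(\cA'(-2))=\C[2e-c],\qquad H^*(\cA'(k))=0\iff k=-1 .
\end{gathered}
\end{equation}
Up to shift, the $\cO$-linear duals of $\cA$ and $\cA'$ are $\cA(n)$ and $\cA'(n-2)$. So for perfect modules, Serre duality on $\PP$ gives natural isomorphisms, again up to shift,
\begin{equation}\label{eqn.serre}
\Hom^*_\cA(E,E')^\vee\cong\Hom^*_\cA(E',E),\qquad \Hom^*_{\cA'}(A,A')^\vee\cong\Hom^*_{\cA'}(A',A(-2)).
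\end{equation}
Hence $\cA(k)$ is a spherical object. By \cite{ST,AL} there are mutually inverse equivalences
\begin{align*}
\tau_kE&=\Cone\big(\RHom(\cA(k),E)\otimes\cA(k)\to E\big),\\
\tau_k^{-1}E&=\Cone\big(E\to\RHom(E,\cA(k))^\vee\otimes\cA(k)\big)[-1],
\end{align*}
and $\tau_k\cA(k)=\cA(k)[1-c]$. The same formulas act on $G$-equivariant perfect modules. For equivariant modules, $\Hom^*$ always means the full space of morphisms, regarded as a graded representation of $G$. The twists preserve these representations.

\begin{defn}
Let $E\neq0$ be an equivariant perfect $\cA$-module. Decompose
$$\bar E:=E\otimes_\cA\cA'=\textstyle\bigoplus_jE_j$$
into weight spaces for a maximal torus of $G$. The \emph{height} of $E$ is the largest $m$ with $E_m\neq0$. We say that $E$ has \emph{type} $k$ if $E_m\cong\cA'(k)\otimes M$ for a graded vector space $M$.
\end{defn}

Here $\bar E\neq0$ because $I$ is nilpotent. The Weyl group gives $E_{-j}\cong E_j$, so $m\geq0$.

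Filtering by powers of $I$ gives a spectral sequence with three columns,
\begin{equation}\label{eqn.ss}
\sE_1^p=\Hom^*_{\cA'}\big(\bar E,\bar E'(-p)\big)\otimes\textstyle\bigwedge^pU\,[-ep]\ \Longrightarrow\ \Hom^*_\cA(E,E'),\qquad p=0,1,2 .
\end{equation}
It respects weights. The filtration is multiplicative, so the differentials obey the Leibniz rule for composition.

We need three lemmas. In each of them $E$ is equivariant of height $m$.

\begin{lem}\label{lem.up}
If $E$ has type $k$, and $l\neq k$ and $t\neq0$, then $\tau_l^tE$ has height $m+1$ and type $l$.
\end{lem}

\begin{lem}\label{lem.type}
If the weight $2m+1$ does not occur in $\Hom^*(E,E)$, then $E$ has type $k$ for some $k$.
\end{lem}

\begin{lem}\label{lem.down}
Suppose that $m\geq1$, that $E_m\cong\cA'(k)\otimes M$, and that the weight $2m$ does not occur in $\Hom^*(E,E)$. Then one of the two objects $E'=\tau_k^{\pm1}E$ has height at most $m$ and satisfies $E'_m\cong\cA'(k)\otimes M_1$ with $\dim M_1<\dim M$.
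\end{lem}

\begin{proof}[Proof of Lemma \ref{lem.up}]
By \eqref{eqn.ss}, the weights of $\Hom^*(\cA(l),E)$ are at most $m+1$. Its weight $m+1$ part $N$ is a shift of $H^*(\cA'(k-l-1))\otimes M$, which is non-zero by \eqref{eqn.cohomology}. For each $i\in\Z$ there is an exact triangle
$$\Hom^*(\cA(l),E)[i(1-c)]\otimes\cA(l)\To\tau_l^iE\To\tau_l^{i+1}E .$$
So $\tau_l^tE$ has height at most $m+1$. Up to a common shift, its weight $m+1$ part is an iterated extension of the objects $\cA'(l)\otimes N[i(1-c)]$, for $|t|$ consecutive values of $i$. As $\cA'(l)$ is exceptional, the result has the form $\cA'(l)\otimes M_1$. Since $|1-c|\geq2$, the lowest degree that occurs in one of the spaces $N[i(1-c)]$ lies at least two below every degree in the others. It cannot cancel, so $M_1\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.type}]
In weight $2m+1$, only the column $p=1$ of \eqref{eqn.ss} can be non-zero, and it is a shift of $\Hom^*(E_{-m},E_m(-1))$. Hence $\Hom^*(E_m,E_m(-1))=0$. Now apply Lemma \ref{lem.isotropic}.
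\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.down}]
We may assume that $k=0$. Since $H^*(\cA'(-1))=0$, the weights of $\Hom^*(\cA,E)$ and of $\Hom^*(E,\cA)$ lie in $[-m,m]$. So both $\tau_0^{\pm1}E$ have height at most $m$. Let $N$ and $N'$ be the weight $m$ parts of these two spaces. Put
$$M'=\Hom^*(E_{-m},\cA'),\quad Q=\Hom^*(\cA',E_{m-1}(-1))[-e],\quad Q'=\Hom^*(E_{1-m},\cA'(-1))[-e].$$
Duality \eqref{eqn.serre} and the Weyl group give
\begin{equation}\label{eqn.dims}
\dim N=\dim N',\qquad\dim Q=\dim Q',\qquad \dim M=\dim M'\neq0 .
\end{equation}
The $\sE_1$-pages computing $N$, $N'$ and the weight $2m$ part of $\Hom^*(E,E)$ are, respectively,
\begin{gather*}
M\xrightarrow{\ \alpha\ }Q\xrightarrow{\ \beta\ }M[-c],\qquad\qquad M'\xrightarrow{\ \alpha'\ }Q'\xrightarrow{\ \beta'\ }M'[-c],\\
M\otimes M'\To(Q\otimes M')\oplus(M\otimes Q')\To(M\otimes M')[-c].
\end{gather*}
In the third page the identifications are given by composition; they are isomorphisms because $E_{\pm m}$ are sums of shifts of $\cA'$.

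The middle cohomology of the third page survives to $\sE_\infty$, so it vanishes. By the Leibniz rule, this means that $(\alpha\otimes1,\pm1\otimes\alpha')$ maps $M\otimes M'$ onto $(\ker\beta\otimes M')\oplus(M\otimes\ker\beta')$. Projecting to each summand gives
$$\im\alpha=\ker\beta,\qquad\im\alpha'=\ker\beta' .$$
Moreover $\alpha=0$ or $\alpha'=0$. For otherwise choose $x$ and $x'$ with $\alpha x\neq0$ and $\alpha'x'\neq0$. A preimage of $(\alpha x\otimes x',0)$ would be killed by $1\otimes\alpha'$ but not by $\alpha\otimes\alpha'$, which is absurd.

Let $a:N\to M$ and $a':N'\to M'$ be the edge maps. For $z\in N$ and $z'\in N'$, the composite $zz'$ has weight $2m$ and so vanishes. Its reduction modulo $I$ is $a(z)\otimes a'(z')$. Hence $a=0$ or $a'=0$.

Suppose that $\alpha=0$. Then $\beta$ is injective, and the remaining differential for $N$ is a map
$$\theta:M\To M[-c]/\beta(Q),\qquad\text{with }\ \ker\theta=\im a,\quad\coker\theta\cong\ker a .$$
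If $\theta$ were injective then $Q=0$, and $\theta$ would be a bijection $M\to M$ of degree $1-c\neq0$. This is impossible, so $a\neq0$ and therefore $a'=0$. Consequently only the column $p=2$ contributes to $N'$, and
$$\dim N'=\dim M'-\rk\beta'-\dim\ker\alpha'\ \leq\ \rk\alpha'\ \leq\ \dim Q' .$$
On the other hand
$$\dim N=\dim\ker\theta+\dim\coker\theta=\dim Q+2\dim\coker\theta .$$
By \eqref{eqn.dims} we get $\coker\theta=0$. So $a$ is injective and non-zero, and
$$(\tau_0E)_m\cong\cA'\otimes\Cone(a)\cong\cA'\otimes\coker a,$$
as required.

If instead $\alpha'=0$, the same argument with the first two pages exchanged shows that $a'$ is injective and non-zero. Then $(\tau_0^{-1}E)_{-m}\cong\cA'\otimes(\coker a')^\vee$, and we apply the Weyl group.
\end{proof}

\begin{prop}\label{prop.model}
Let $E^i$, for $|i|\leq n$, be equivariant perfect $\cA$-modules such that
$$\Hom^*(E^i,E^j)\cong\Hom^*(\cA(i),\cA(j))$$
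as graded representations of $G$, for all $i$ and $j$. Then there are integers $k,s$ and a word $w$ in the $\tau_l^{\pm1}$ such that $wE^i\cong\cA(i+k)[s]$ for all $i$.
\end{prop}

\begin{proof}
Let $E=\bigoplus E^i$. The weights of $\cA$ lie in $[-1,1]$, hence so do those of $\Hom^*(E,E)$. While $E$ has positive height, Lemmas \ref{lem.type} and \ref{lem.down} provide a twist that lowers $(m,\dim M)$ lexicographically. So we may assume that every $E^i$ has height zero.

The representation $\Hom^*(E^i,E^i)=\C\oplus\C[-c]$ is trivial, so Lemma \ref{lem.type} gives $\bar E^i\cong\cA'(k_i)\otimes M_i$. The spectral sequence for $\Hom^*(E^i,E^i)$ then has one differential, a map $\End(M_i)\to\End(M_i)$ of degree $1-c\neq0$. Its kernel and cokernel have equal dimension, so its kernel is spanned by the identity. The kernel also contains the top or the bottom graded piece of $\End(M_i)$. Hence $\dim M_i=1$, say $M_i=\C[s_i]$.

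The spectral sequence for $\Hom^*(\cA(k_i),E^i)$ now degenerates for degree reasons. So there is a $G$-invariant map $\cA(k_i)[s_i]\to E^i$ that is an isomorphism modulo $I$, and therefore an isomorphism.

Put $l=k_{i+1}-k_i$. By hypothesis
$$H^*(\cA(l))[s_{i+1}-s_i]\cong H^0(\cO(1))\oplus W[-e]$$
as graded representations. The left side has dimension $2$ if $l=0$, and dimension greater than $2n$ if $|l|\geq2$. The right side occupies two degrees, and the non-trivial representation lies $e$ degrees above the trivial one. For $l=-1$, duality puts it $e$ degrees below. So $l=1$ and $s_{i+1}=s_i$.
\end{proof}

\subsection{The local statements}\label{section.local}

Consider the local model $X$ of type $(n,1)$ or $(n,n-1)$. It is a vector bundle $p:X\to\PP=\PP^{n-1}$, with zero section $\iota$. Choose a splitting $W=W'\oplus U$, so that $G=\SL(U)$ acts on $X$. We define equivariant objects $\cS_k\in D^b(X)$ and a functor $\rho$ to perfect $\cA$-modules, compatible with equivariant structures and with $L$, such that $\rho(\cS_k)=\cA(k)$.
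\medskip

\noindent\emph{Type $(n,1)$.} Put $\cS_k=\iota_*\cO(k)$ and $e=1$. The normal bundle of $\PP$ is $W^\vee\otimes\cO(-1)$, and we identify $W^\vee$ with $W$ as representations of $G$. Then $\cA$ acts by contraction on the Koszul resolution $\cK$ of $\iota_*\cO$, and $\cA\to p_*\mathcal{E}nd(\cK)$ is a quasi-isomorphism. So $\rho=p_*\mathcal{H}om(\cK,-)$ is fully faithful on the thick subcategory generated by the $\cS_k$, which consists of all objects supported on $\PP$. Here $L^kT_FL^{-k}$ is the twist around $\cS_k$, so $\rho$ intertwines it with $\tau_k$.
\medskip

\noindent\emph{Type $(n,n-1)$.} Put $\cS_k=\cO(k)$ and $e=-1$. Now $X\subset\PP\times B$ is the zero locus of a regular section of $W^\vee\otimes\cO(1)$, and this section vanishes on $\PP\times\{0\}$. So the derived fibre of $h:X\to B$ over the origin is $(\PP,\cA)$. Let $\rho$ be restriction to it. Base change gives
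\begin{equation}\label{eqn.basechange}
\RHom(\rho\cE,\rho\cE')\cong\RHom(\cE,\cE')\otimes_{\cO(B)}\C .
\end{equation}
In particular $\rho$ intertwines $\Cone(h^*h_*\to\id)$ with $\tau_0$. By Theorem \ref{thm.DS}(3) this cone is an equivalence, and is isomorphic to an element of $\Gamma$.
\medskip

In both cases, then, every word in the $\tau_k^{\pm1}$ is induced by an equivariant autoequivalence of $D^b(X)$ whose underlying functor comes from $\Gamma$.

We write a hat for base change to the completion $\hat R$ of $R$ at the origin.

\begin{lem}\label{lem.formal}
On a local model of type $(n,1)$ or $(n,n-1)$, let $P=\bigoplus_\delta P_\delta$ be a perfect complex on $\hat X$. Suppose that $\Hom^*(P,P)$ is concentrated in degree zero and is isomorphic to $\hat\Lambda$ as an $\hat R$-algebra, with the projection to $P_\delta$ corresponding to the projection to $\cT_\delta$. Then there is $\gamma\in\Gamma$ with $\gamma P_\delta\cong\hat\cT_\delta$ for all $\delta$.
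\end{lem}

\begin{proof}
Lemma \ref{lem.equivariant} provides an $R$-linear, fully faithful, equivariant endofunctor $\Psi$ of $D^b(X)$ such that $\Psi(\cT_\delta)$ has completion $P_\delta$. Being $R$-linear, $\Psi$ preserves the objects supported on $\PP$. The modules $E^i=\rho\Psi(\cS_i)$ satisfy the hypothesis of Proposition \ref{prop.model}, by \eqref{eqn.equivariantff} together with full faithfulness of $\rho$ in the first type and \eqref{eqn.basechange} in the second. So after composing $\Psi$ with an element of $\Gamma$ we may assume that
$$\rho\Psi(\cS_i)\cong\cA(i)\qquad\text{for }|i|\leq n .$$
It suffices to prove that $\Psi(\cT_\delta)\cong\cT_\delta$ over a neighbourhood of the origin.

We first claim that $\iota^*\Psi\cO(i)\cong\cO(i)$, for $0\leq i<n$ in the first type and for $|i|\leq n$ in the second. In the second type this is immediate. In the first, $\Psi(\cS_j)\cong\cS_j$ for $|j|\leq n$, so
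$$\Hom^*_\PP\big(\iota^*\Psi\cO(i),\cO(j)\big)\cong\Hom^*_X\big(\cO(i),\cS_j\big)=H^*\big(\PP,\cO(j-i)\big).$$
This is zero for $i-n<j<i$ and is $\C$ for $j=i$. The claim follows because any $n$ consecutive line bundles form a full exceptional collection on $\PP$ \cite{Bei}.

Thus $\Psi\cO(i)$ is a line bundle near $\PP$. This line bundle extends to the smooth variety $X$, and $\Pic X=\Pic\PP$. So $\Psi\cO(i)\cong\cO(i)$ over a neighbourhood of the origin. In the first type these bundles are the $\cT_\delta$, and we are done.

In the second type the $\cT_\delta$ are the bundles $\bigwedge^iS^\vee$ with $0\leq i<n$, and they have Koszul resolutions
$$0\To\cO(-i)\To V^\vee\otimes\cO(1-i)\To\cdots\To\textstyle\bigwedge^iV^\vee\otimes\cO\To\bigwedge^iS^\vee\To0 .$$
Localize at the origin. Then $\Psi$ induces a linear automorphism of each rank one reflexive module $\Hom(\cO(j),\cO(j+1))$, for $-n\leq j<0$. Such an automorphism is multiplication by a unit. After rescaling the isomorphisms $\Psi\cO(j)\cong\cO(j)$, the functor $\Psi$ therefore fixes the terms and differentials of these resolutions. Taking cones from left to right shows that it fixes the successive cokernels, the last of which is $\bigwedge^iS^\vee$.
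\end{proof}

We now return to the global $X$. Take a chart centred at $y\in Y_{r-1}$. It is smooth over its local model, so
$$\hat\cO_{Y,y}\cong\hat R[[t_1,\dots,t_b]].$$
Setting all $t_i=0$ gives a map from the completed local model $\hat X$ to $X$, which we call the \emph{slice} at $y$. The $t_i$ form a regular sequence on the base changes of $X$, $X^{(r-1)}$ and $Z$. So restriction to the slice commutes with the action of $\Gamma$.

\begin{proof}[Proof of Proposition \ref{prop.unique}]
Points of rank $r-1$ are dense in $Y_{r-1}$, so we may work in a chart of type $(n,1)$. Pull back $\cS_i$ to the chart, apply $\gamma$, and restrict to the slice. This shows that $\gamma\cS_i\cong\cS_i$ on the completed local model. Both objects are supported on $\PP$, so the same holds before completion, for every $i$.

Under $\rho$, the element $\gamma$ acts as $\tau_{k_m}^{t_m}\cdots\tau_{k_1}^{t_1}L^k[s]$, where the exponents $t_j$ are non-zero and consecutive $k_j$ are distinct. Suppose $m\geq1$, and choose $i$ with $i+k\neq k_1$. By Lemma \ref{lem.up}, $E=\rho\gamma\cS_i$ has height $m$. Then $\bar E$ has distinct non-zero summands $E_m$ and $E_{-m}$, so it is not isomorphic to the indecomposable object $\cA'(i)$. This is a contradiction, so $m=0$. It is then clear that $k=s=0$.
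\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.exist}]
Since $y\in Y_{r-1}\cap Y^\circ$, a chart centred at $y$ has type $(n,1)$ or $(n,n-1)$. Let $P_\delta$ be the restriction of $\Phi(\cT_\delta)$ to the slice. By the linearity in Lemma \ref{lem.recognition} and base change, these satisfy the hypothesis of Lemma \ref{lem.formal}. So there is $\gamma\in\Gamma$ such that $\cE_\delta=\gamma\Phi(\cT_\delta)$ restricts to $\hat\cT_\delta$ on the slice. In particular $\cE_\delta$ is a vector bundle near $f^{-1}(y)$.

The completion of $\RHom(\cT_\delta,\cE_\delta)$ at $y$ has bounded, finitely generated cohomology, and its derived reduction modulo the $t_i$ is $\End(\hat\cT_\delta)$ in degree zero. By Nakayama's lemma it has no positive cohomology, and its $H^0$ surjects onto that reduction. So the isomorphism on the slice lifts to the completion. Approximating the lift modulo the maximal ideal of $y$ gives an algebraic map $\cT_\delta\to\cE_\delta$ that is invertible along $f^{-1}(y)$. As $f$ is proper, it is invertible over a neighbourhood of $y$. By Lemma \ref{lem.recognition}, $\gamma\Phi$ is trivial over a smaller chart.
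\end{proof}

\appendix
\section{}\label{appendix}

\subsection{Modules orthogonal to their twist}

We use the notation of Section \ref{section.heights}.

\begin{lem}\label{lem.isotropic}
Let $A\neq0$ be a perfect $\cA'$-module with $\Hom^*(A,A(-1))=0$. Then $A\cong\cA'(k)\otimes M$ for some $k\in\Z$ and some graded vector space $M$.
\end{lem}

\begin{proof}
Choose a basis $x_1,\dots,x_{n-2}$ of $W'$. Then $\cA'$ is the tensor product of the algebras $\cA_i=\cO\oplus\cO(-1)x_i$. Let $\Pi_iA=A\otimes_\cO\cA_i$, where $x_i$ acts on the second factor and the other generators act on the first. The kernel of the multiplication $\cA_i\otimes\cA_i\to\cA_i$ is generated by $x_i\otimes1-1\otimes x_i$, and is isomorphic to the bimodule $\cA_i(-1)[-e]$. This gives an exact triangle
$$A(-1)[-e]\To\Pi_iA\To A,$$
whose connecting map is zero by hypothesis. So $A$ is a summand of $\Pi_iA$ for every $i$. It is therefore a summand of $\Pi_1\cdots\Pi_{n-2}A=A\otimes_\cO\cA'$, a module induced from $D^b(\PP)$.

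If $D\in D^b(\PP)$ is indecomposable then so is $D\otimes\cA'$, because $\End(D\otimes\cA')$ surjects onto $\End(D)$ with nilpotent kernel. The categories involved are Hom-finite and idempotent complete. So the Krull--Schmidt theorem shows that $A\cong D\otimes\cA'$ for some $D\in D^b(\PP)$.

The hypothesis now reads
$$H^*\big(D^\vee\otimes D(-j)\big)=0\qquad\text{for }1\leq j\leq n-1 .$$
By \cite{Bei}, $D^\vee\otimes D$ is a sum of shifts of $\cO$. Restriction to a point $z\in\PP$ is therefore an isomorphism of graded algebras $\Hom^*(D,D)\to\End(M)$, where $M=H^*(D|_z)$. The matrix units for a homogeneous basis of $M$ split $D$ as $D_1\otimes M$, with $D_1^\vee\otimes D_1\cong\cO$. Every derived fibre of $D_1$ is then one-dimensional, so $D_1$ is a shifted line bundle.
\end{proof}

\subsection{Equivariant models}

\begin{lem}\label{lem.equivariant}
Let $P$ be as in Lemma \ref{lem.formal}. There is an $R$-linear exact endofunctor $\Psi$ of $D^b(X)$, which also acts on $G$-equivariant objects, such that $\Psi(\cT_\delta)$ has completion $P_\delta$. It induces quasi-isomorphisms of complexes of $R$-modules
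\begin{equation}\label{eqn.equivariantff}
\RHom(\cE,\cE')\cong\RHom(\Psi\cE,\Psi\cE'),
\end{equation}
and these are equivariant when $\cE$ and $\cE'$ are.
\end{lem}

\begin{proof}
Scaling the fibres of $X$ grades $R$ and $\Lambda$ in non-negative degrees, with finite-dimensional pieces preserved by $G$. Let $\fm=R_{>0}$; it is generated in degree one.

Every $R$-linear derivation of $\Lambda$ is inner. Indeed, over the smooth locus of $Y$ the algebra $\Lambda$ is the endomorphism algebra of a vector bundle, so the derivation is $[u,-]$ for a unique traceless $u$. This $u$ extends over $X$ because $f$ is small. By flat base change, the same statement holds for $\hat\Lambda$ over $\hat R$.

Use $\cT$ to represent $P$ by a bounded complex of finitely generated projective right $\hat\Lambda$-modules. Let $\xi$ be the Euler derivation of $\Lambda$, or a derivation coming from $\mathfrak{sl}_2=\operatorname{Lie}G$. By a \emph{lift} of $\xi$ we mean a $\C$-linear chain map $\nabla:P\to P$ such that
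$$\nabla(x\lambda)=\nabla(x)\lambda+x\,\xi(\lambda)$$
and such that $[\nabla,-]$ induces $\xi$ on $\Hom^0(P,P)=\hat\Lambda$.

Lifts exist. The Leibniz rule can be satisfied term by term, by projectivity. The commutator of $\nabla$ with the differential is then a $\hat\Lambda$-linear cocycle of degree one. It is a coboundary by hypothesis, so we can correct $\nabla$ to a chain map. Finally $[\nabla,-]-\xi$ is an $\hat R$-linear derivation of $\hat\Lambda$. It is inner, so subtracting a $\hat\Lambda$-linear chain map from $\nabla$ removes it.

Let $\nabla$ lift the Euler derivation. It acts on the finite-dimensional quotients $P/P\fm^i$. Since $P\fm^i/P\fm^{i+1}$ is a quotient of $(P/P\fm)\otimes R_i$, its eigenvalues lie in the translate by $i$ of a fixed finite set. Hence $P$ is the product of finite-dimensional generalized eigenspaces. Their direct sum $P^\circ$ is a $\C$-graded complex of $\Lambda$-modules. It is generated by homogeneous lifts of a basis of $P/P\fm$, and its completion is $P$.

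Completion is exact and faithful on finitely generated graded $R$-modules. Applying this to Ext groups shows that the terms of $P^\circ$ are projective, and that $\Hom^*(P^\circ,P^\circ)$ is concentrated in cohomological degree zero. The graded pieces of the latter are the generalized eigenspaces of $[\nabla,-]$ on $\hat\Lambda$. So $\Hom^0(P^\circ,P^\circ)=\Lambda$ as graded $R$-algebras.

Now repeat the construction of lifts on $P^\circ$, for $\xi\in\mathfrak{sl}_2$, using only maps that preserve the grading. The resulting pairs $(\xi,\nabla)$ form a finite-dimensional Lie algebra that surjects onto $\mathfrak{sl}_2$. By Levi's theorem the surjection splits. The graded pieces of $P^\circ$ are finite-dimensional, so this action of $\mathfrak{sl}_2$ integrates to $G$. Thus $P^\circ$ is an equivariant complex, and $\Hom^0(P^\circ,P^\circ)=\Lambda$ equivariantly.

Let $\tilde\Lambda$ be the canonical truncation to degrees $\leq0$ of the dg endomorphism algebra of $P^\circ$. It maps both to that algebra and to $\Lambda$ by quasi-isomorphisms of equivariant dg $R$-algebras. Identify $D^b(X)$ with perfect $\Lambda$-modules using the equivariant bundle $\cT$, and define
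$$\Psi(\cE)=\cE\otimes_{\tilde\Lambda}P^\circ .$$
Since $G$ is reductive, equivariant modules have equivariant semi-free resolutions, so $\Psi$ acts on equivariant objects. The induced map on $\RHom$ is $R$-linear and equivariant. It is a quasi-isomorphism for $\cE=\cE'=\Lambda$, hence for all perfect modules. Finally, $\Psi(\cT_\delta)$ is the summand of $P^\circ$ cut out by the idempotent of $\cT_\delta$, so its completion is $P_\delta$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ADM]{ADM} N.~Addington, W.~Donovan and C.~Meachan, \emph{Mukai flops and $\PP$-twists}, arXiv:1507.02595.

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

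\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[DS]{DS} W.~Donovan and E.~Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. \textbf{150} (2014), arXiv:1206.0219.

\bibitem[HLSa]{HLSa} D.~Halpern-Leistner and S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[HLSh]{HLSh} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, arXiv:1303.5531.

\bibitem[HaW]{HaW} W.~Hara and M.~Wemyss, \emph{Spherical objects in dimensions two and three}, J. Eur. Math. Soc.

\bibitem[HiW]{HiW} Y.~Hirano and M.~Wemyss, \emph{Stability conditions for 3-fold flops}, arXiv:1907.09742.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

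\bibitem[IU]{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005).

\bibitem[JL]{JL} Q.~Jiang and N.~C.~Leung, \emph{Derived categories of projectivizations and flops}, Adv. Math. \textbf{396} (2022).

\bibitem[JZ]{JZ} Q.~Jiang and S.~Zong, \emph{Flag correspondences between derived Grassmannians: Clifford relations and flops}, arXiv:2611.38859.

\bibitem[Kea]{Kea} A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. \textbf{7} (2014).

\bibitem[KS]{KS} A.~Keating and I.~Smith, \emph{Symplectomorphisms and spherical objects in the conifold smoothing}, Compos. Math. \textbf{160} (2024).

\bibitem[KMV]{KMV} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011).

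\bibitem[Kim]{Kim} J.~Kim, \emph{A freeness criterion for spherical twists}, Ph.D. thesis, Nagoya University.

\bibitem[Pol]{Pol} A.~Polishchuk, \emph{$K$-theoretic exceptional collections at roots of unity}, J. K-Theory \textbf{7} (2011).

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

\bibitem[Shi]{Shi} P.~Shimpi, \emph{Simple complexes on a flopped curve}, arXiv:2508.06437.

\bibitem[SV]{SV} \v S.~\v Spenko and M.~Van den Bergh, \emph{A class of perverse schobers in Geometric Invariant Theory}, arXiv:1908.04213.

\bibitem[Tod]{Tod} Y.~Toda, \emph{Fourier--Mukai transforms and canonical divisors}, Compos. Math. \textbf{142} (2006).

\end{thebibliography}

\end{document}
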